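\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ep}{\varepsilon}
\newcommand{\hW}{\widehat{W}}

\begin{document}

\title[Isochrons under state-dependent delay perturbation]
{A short proof of the persistence of isochrons under state-dependent delay perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yang, Gimeno and de la Llave proved that an attracting limit cycle of a planar ordinary differential equation, together with its isochrons, survives the addition of a small term with a state-dependent delay. They also bounded the distance from an approximate parameterization of these objects to a true one. Their proof solves one fixed point problem for each Taylor coefficient of the parameterization and one more for the remainder.

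We prove the same theorem with a single contraction, which produces the frequency, the exponent and the whole parameterization together. This is possible because the linear part of the invariance equation can be inverted in $C^k$ with no loss of derivatives. The a posteriori estimates of all orders then follow from one pointwise inequality. The proof uses only calculus and the completeness of $C^k$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

When a feedback acts with a lag that depends on the state of the system, the solution has to be evaluated at a time which it determines itself. Such compositions are not smooth operations on spaces of finitely differentiable functions. The general theory of state-dependent delay equations (SDDE) provides a $C^1$ semiflow \cite{Wal03,HKWW06}, so smoother invariant objects are usually constructed directly.

The paper \cite{YGL} carries out such a construction for a delayed perturbation of a planar ordinary differential equation (ODE) with a limit cycle. Its main result, Theorem 10 (``All Orders''), gives a two-parameter family of solutions
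\begin{equation}\label{family}
x(t)=K\circ W(\theta+\omega t,se^{\lambda t})
\end{equation}
of any prescribed finite smoothness. Here $K$ gives phase and amplitude coordinates for the ODE, and $\omega$, $\lambda$, $W$ solve an invariance equation. The theorem also contains a posteriori estimates, order by order in $s$. In this paper we give a shorter proof of both parts of that theorem.

\subsection{Overview}

In \cite{YGL}, the map $W$ is written as a polynomial of degree $N-1$ in $s$ plus a remainder, and the $N+1$ pieces are found one after another. This takes four kinds of operators: for order zero, for order one, for the intermediate orders, and for the remainder. Each kind needs its own invariant set, contraction estimate and error analysis. The last one also needs weighted bounds for all the derivatives of the delayed term.

We do not expand the nonlinear equation. We expand only a linear equation with no delay, and only to first order in $s$. Its solution turns out to be as smooth as its right hand side. The nonlinear problem then becomes one fixed point equation with a factor $\ep$ in front, and the delayed term is estimated by the chain rule in ordinary $C^k$ norms. The Taylor coefficients and the remainder are read off from the solution.

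For the a posteriori estimates, we subtract the equation of the true solution from the equation of a competitor. This gives a pointwise inequality, and its limit after division by $s^j$ gives the estimate of order $j$. We never need formulas for the equations of the various orders.

\subsection{Some comments on earlier work}

The formulation, the normalizations and the weighted supremum norm are taken from \cite{YGL}, where the remainder is also obtained by integrating along characteristics.

Our linear equation, with its two scalar unknowns, is the pair of cohomology equations of Huguet and de la Llave \cite{HL13}; see also \cite[\S3]{GYL}. They solve it for analytic functions, by series and by integrals, as a step of a quasi-Newton method for ODEs. Treating a finite jet separately from a flat remainder is classical \cite{Ste57,CFL03}, and so is transporting regularity from a Poincar\'e section.

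Iterations that are bounded in a strong norm and contract in a weaker one appear in \cite{Lan73} and throughout \cite{YGL}. Our version, with the coefficients of the linear part frozen at the previous iterate, is the usual one for quasilinear hyperbolic equations \cite{Kat75}. What we add is the observation that the $C^k$ bound of Lemma~\ref{lem:lin} lets this iteration act on the whole invariance equation, together with the use of Lemma~\ref{lem:point} for all orders at once.

For periodic orbits of SDDEs there are other approaches and more general results \cite{Sie12,YGL22,BBC26}. These concern the orbit itself rather than the family \eqref{family}. We are not aware of an earlier proof of the full theorem other than that of \cite{YGL}.

The argument gives slightly more than is stated in \cite{YGL}. The prepared equation is solved on the whole cylinder, and the constants in the $C^0$ estimates do not depend on the approximate solution. The separate theorems of \cite{YGL} on dependence on parameters are not treated here.

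\subsection{Organization of the paper}

Section~\ref{sec:form} recalls the equation and Section~\ref{sec:basic} fixes the norms. The theorem is stated and compared with that of \cite{YGL} in Section~\ref{sec:main}. Section~\ref{sec:over} outlines the proof, and Section~\ref{sec:proof} gives it.

\section{Formulation of the problem}\label{sec:form}

Let $X:\R^2\times\R^2\to\R^2$ be analytic, let $r:\R^2\to[0,h]$ be smooth, and consider
\begin{equation}\label{sdde}
\dot x(t)=X\bigl(x(t),\ep\, x(t-r(x(t)))\bigr),\qquad 0\le\ep\le1 .
\end{equation}
Put $\T=\R/\mathbb{Z}$. As in \cite{YGL}, the limit cycle for $\ep=0$ is given through numbers $\omega_0>0>\lambda_0$ and an analytic local diffeomorphism $K:\T\times[-1,1]\to\R^2$ such that
\[
X(K,0)=(\omega_0\partial_\theta+\lambda_0s\partial_s)K .
\]

\subsection{The prepared invariance equation}

Write $X(x,\ep y)=X(x,0)+\ep P(x,y,\ep)$. Fix a smooth $\phi:\R\to[0,1]$ equal to $1$ on $[-\frac12,\frac12]$ and to $0$ outside $[-1,1]$. For $w,\tilde w\in\T\times\R$ put
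\begin{align*}
\rho(w)&=\phi(w_2)\,r(K(w)),\\
Y(w,\tilde w)&=\phi(w_2)\phi(\tilde w_2)\,DK(w)^{-1}P(K(w),K(\tilde w),\ep),
\end{align*}
extended by zero where $K$ is not defined. Subscripts $1,2$ denote components. These are the functions $\overline{r\circ K}$ and $\overline Y$ of \cite{YGL}, and we omit $\ep$ from the notation. We use only the following properties.

\begin{itemize}
\item[(H)] The maps $Y$ and $\rho$ are smooth. They and each of their derivatives are bounded, uniformly in $\ep$. Moreover $0\le\rho\le h$, and $Y(w,\tilde w)=0$ whenever $|w_2|\ge1$.
\end{itemize}

The unknown is a triple $p=(\omega,\lambda,W)$, where $W=\id+u$ and $u:\T\times\R\to\R^2$. We identify maps of the cylinder with their lifts to $\R^2$. For $z=(\theta,s)$ set
\[
G(z,\omega,\lambda,w)=\bigl(\theta-\omega\rho(w),\,se^{-\lambda\rho(w)}\bigr).
\]
The delayed point and the delayed term are
\[
\Psi_p(z)=G(z,\omega,\lambda,W(z)),\qquad F(p)=Y(W,W\circ\Psi_p).
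\]
With $\cD_p=\omega\partial_\theta+\lambda s\partial_s$, the prepared invariance equation of \cite{YGL} is
\begin{equation}\label{inv}
\cE(p):=\cD_pW-(\omega_0,\lambda_0W_2)-\ep F(p)=0 .
\end{equation}
Wherever the cut-offs equal $1$, this is the result of substituting \eqref{family} in \eqref{sdde} and multiplying by $DK(W)^{-1}$.

We take $(\omega,\lambda)$ in the rectangle used in \cite{YGL},
\[
Q=\{|\omega-\omega_0|\le\omega_0/2,\ |\lambda-\lambda_0|\le\kappa\},\qquad\kappa=|\lambda_0|/3 .
\]
Thus $\omega>0$ and $-4\kappa\le\lambda\le-2\kappa$. With $M=e^{4\kappa h}$ we have, for every $W$,
\begin{equation}\label{stretch}
|(\Psi_p)_2(\theta,s)|\le M|s| .
\end{equation}

\subsection{Representation of the unknown function}

For a function $g$ on the cylinder, let $[g]_j=\frac1{j!}\partial_s^jg(\cdot,0)$. Given $N\ge2$, we write
\begin{equation}\label{expand}
W(\theta,s)=\sum_{j=0}^{N-1}W^j(\theta)s^j+W^>(\theta,s),\qquad W^j=[W]_j .
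\end{equation}
The equation of order $j$ in \cite[\S2.3]{YGL} is $[\cE(p)]_j=0$. Its unknowns are $(\omega,W^0)$ for $j=0$, $(\lambda,W^1)$ for $j=1$, and $W^j$ for $j\ge2$. The lower orders are regarded as known, and the higher orders do not enter. Once these $N$ equations hold, \eqref{inv} is the equation for $W^>$.

The substitutions $(\theta,s)\mapsto(\theta+\theta_0,cs)$, $c\ne0$, preserve \eqref{inv}. We call $W$ \emph{normalized} if
\begin{equation}\label{normal}
W^0_1(0)=0,\qquad\int_0^1W^1_2(\theta)\,d\theta=1 .
\end{equation}

\section{Some basic definitions and results on function spaces}\label{sec:basic}

We use the maximum norm on $\R^2$. For $\sigma>0$ let $A_\sigma=\T\times[-\sigma,\sigma]$. The $C^k$ norm of a function is the largest supremum of its partial derivatives of order at most $k$. For functions on the whole cylinder we also use
\[
\|g\|_{0,N}=\sup_{\theta\in\T,\ s\ne0}|s|^{-N}|g(\theta,s)| .
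\]

Let $\cX^k_\sigma$ be the Banach space of triples $\xi=(a,b,u)\in\R\times\R\times C^k(A_\sigma,\R^2)$ such that
\[
u_1(0,0)=0,\qquad\int_0^1\partial_su_2(\theta,0)\,d\theta=0,
\]
with norm $\|\xi\|_k=|a|+|b|+\|u\|_{C^k(A_\sigma)}$. The two conditions say that $\id+u$ is normalized.

We need the classical interpolation inequality on $U=\T$ or $U=A_\sigma$ (see \cite{LO99}): for integers $0\le l\le m$ with $m\ge1$,
\begin{equation}\label{interp}
\|g\|_{C^l(U)}\le C_{U,m}\,\|g\|_{C^0(U)}^{1-l/m}\,\|g\|_{C^m(U)}^{l/m}.
\end{equation}
To recall why it holds, apply Taylor's formula on an interval or square of side $t\le t_0$, where $t_0\le1$ depends on $U$. The equivalence of norms on polynomials of degree less than $m$ gives $\|g\|_{C^l}\le C_{U,m}\,t^{-l}(\|g\|_{C^0}+t^m\|g\|_{C^m})$. Now take $t=t_0(\|g\|_{C^0}/\|g\|_{C^m})^{1/m}$.

From now on, $C$ denotes constants that depend only on $\omega_0$, $\lambda_0$, the bounds in (H), and the integers that fix orders of expansion and differentiability. Any further dependence is shown by subscripts. No constant depends on $\ep$.

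\section{Main results}\label{sec:main}

\subsection{Results for the prepared equation}

An \emph{approximate solution} consists of $(\hat\omega,\hat\lambda)\in Q$ and a normalized map
\[
\hW=\sum_{j=0}^{N-1}\hW^j(\theta)s^j+\hW^>(\theta,s),
\]
where $\hW-\id$ is periodic in $\theta$, $\hW^j\in C^{j+1}$, $\hW^>\in C^1$ and $\|\hW^>\|_{0,N}<\infty$.

Its error in each equation is found by replacing the unknowns of that equation by their approximations. Precisely, given a solution $p=(\omega,\lambda,W)$, put $v^j=\hW^j-W^j$, $v^>=\hW^>-W^>$, and
\begin{gather*}
\eta^0=(\hat\omega-\omega,\,0,\,v^0),\qquad\eta^1=(0,\,\hat\lambda-\lambda,\,sv^1),\\
\eta^j=(0,0,s^jv^j)\quad(2\le j<N),\qquad\eta^>=(0,0,v^>).
\end{gather*}
The errors are
\begin{equation}\label{errors}
E^j=[\cE(p+\eta^j)]_j,\qquad E^>=\cE(p+\eta^>).
\end{equation}
We abbreviate
\[
\Delta(\sigma)=\sum_{j=0}^{N-1}\|E^j\|_{C^0}\,\sigma^j+\|E^>\|_{0,N}\,\sigma^N .
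\]

\begin{theorem}[All orders]\label{thm:main}
Assume {\rm(H)}, and let $N\ge2$ and $L\ge N+2$ be integers. There is $\ep_0>0$ such that the following holds for $0\le\ep<\ep_0$.

{\rm(a)} Equation \eqref{inv} has a solution $p=(\omega,\lambda,W)$ on $\T\times\R$, with $(\omega,\lambda)\in Q$ and $W$ normalized and of class $C^{L+N}$. For every $\sigma>0$,
\begin{equation}\label{close}
|\omega-\omega_0|+|\lambda-\lambda_0|+\|W-\id\|_{C^{L+N}(A_\sigma)}\le C_\sigma\ep .
\end{equation}
In \eqref{expand}, all the $W^j$ and $W^>$ are of class $C^{L+1}$, and $\|W^>\|_{0,N}<\infty$.

{\rm(b)} Every approximate solution satisfies
\begin{gather*}
|\hat\omega-\omega|\le C\|E^0\|_{C^0},\qquad|\hat\lambda-\lambda|\le C\|E^1\|_{C^0},\\
\|\hW^j-W^j\|_{C^0}\le C\|E^j\|_{C^0}\quad(0\le j<N),\\
\|\hW^>-W^>\|_{0,N}\le C\|E^>\|_{0,N}.
\end{gather*}
In particular, $|\hW(\theta,s)-W(\theta,s)|\le C\Delta(|s|)$ everywhere.

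{\rm(c)} Suppose also that $\|\hW-\id\|_{C^m(A_\sigma)}\le B$, where $1\le m\le L$. Then, for $0\le l\le m$ and $|s|\le\sigma$,
\begin{align*}
\|\hW-W\|_{C^l(A_\sigma)}&\le C_{\sigma,B}\,\Delta(\sigma)^{1-l/m},\\
\|\hW(\cdot,s)-W(\cdot,s)\|_{C^l(\T)}&\le C_{\sigma,B}\,\Delta(|s|)^{1-l/m}.
\end{align*}
\end{theorem}

\begin{remark}[Zero order]
Theorem 9 of \cite{YGL} also follows. The estimates of order zero involve only $(\hat\omega,\hW^0)$. With $E^0=0$ they give uniqueness of the normalized pair $(\omega,W^0)$. With \eqref{interp} they give $\|\hW^0-W^0\|_{C^l}\le C_B\|E^0\|_{C^0}^{1-l/L}$ under a $C^L$ bound $B$. Finally, the equation of order zero expresses the derivative of $W^0$ through compositions of $W^0$ and smooth maps, so $W^0\in C^\infty$ by induction.
\end{remark}

\subsection{Results for the original problem}

\begin{cor}[Limit cycle and isochrons]
For small $\ep$, all $\theta$, and $|s|\le1/(4M)$, the function \eqref{family} solves \eqref{sdde} for $t\ge0$.
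\end{cor}

Indeed, \eqref{close} gives $|W_2|\le\frac12$ on $A_{1/4}$ for small $\ep$. By \eqref{stretch}, all the cut-offs then equal $1$ along these solutions.

\subsection{Comparison with the original statement}\label{ssc:compare}

Theorem~\ref{thm:main} contains Theorem 10 of \cite{YGL}. There, \eqref{inv} is solved near $s=0$, and $W^0$, $W^j$, $W^>$ have Lipschitz derivatives of orders $L$, $L-1$, $L-2-N$ respectively. All of this follows from (a). As in \cite{YGL}, the remainder may grow with $|s|$, so its Lipschitz bounds are meant on bounded strips.

The $C^l$ estimate of \cite{YGL} is (c) with $m=L-2-N$, or (b) when this number is zero. Its right hand side depends on $|s|$, so its left hand side can be read as a norm on a strip or on a circle. Part (c) covers both readings.

Three conventions appear in the proofs of \cite{YGL} rather than in the statement.

\smallskip
\emph{The approximate solutions.} The conditions $(\hat\omega,\hat\lambda)\in Q$ and \eqref{normal} are part of the definition of the sets $D^0$, $D^1$ from which the initial guesses are taken in \cite[\S6.1, \S6.2.1]{YGL}. A shift of $\theta$ and a scaling of $s$ achieve \eqref{normal} whenever $\int\hW^1_2\ne0$. Some such condition is needed, since $\hW^1=0$ gives $E^1=0$ for every $\hat\lambda$. We do not require the guesses to lie in a ball fixed before $\ep_0$.

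\smallskip
\emph{The errors.} As in \cite[\S6.2]{YGL}, each error in \eqref{errors} is computed with the exact terms of lower order. The estimate for $\lambda$ forces this convention. For example, if $Y=(0,w_2^2)$ near the cycle, then $\lambda=\lambda_0$. Yet for small $c$ the first order equation built on $\hW^0=(\theta,c)$ is solved exactly by $\hW^1=(0,1)$ and $\hat\lambda=\lambda_0+2\ep c$. Remark~\ref{rmk:total} gives an estimate whose right hand side involves only the approximation.

\smallskip
\emph{A second cut-off.} In \cite[\S6.2.3]{YGL}, the nonlinear term of the equation for $W^>$ is multiplied by $\phi(s)$, and $E^>$ is measured in the modified equation. We do not need this modification, but Section~\ref{ssc:cut} shows that the theorem holds for it as well.

\section{Overview of the proof}\label{sec:over}

Let $p_0=(\omega_0,\lambda_0,\id)$ and $\Lambda=\operatorname{diag}(0,\lambda_0)$. For a triple $p$, define the linear operator
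\[
\cL_p(a,b,u)=(\cD_p-\Lambda)u+(a,bs).
\]
It depends on $p$ only through $(\omega,\lambda)$. Since $\cD_p\,\id=(\omega,\lambda s)$, we have
\begin{equation}\label{split}
\cE(p)=\cL_p\,\xi-\ep F(p),\qquad\text{where }p=p_0+\xi .
\end{equation}

In Section~\ref{ssc:lin} we show that $\cL_p:\cX^k_\sigma\to C^{k-1}$ is injective and can be inverted on $C^k$ with a uniform bound. In Section~\ref{ssc:exist} we iterate $\xi\mapsto\ep\cL_p^{-1}F(p)$, which preserves a ball of $C^{k+1}$ and contracts $C^k$ distances. In Section~\ref{ssc:apost} we show that, at the solution $p$, the error $\cE(p+\eta)$ differs from $\cL_{p+\eta}\,\eta$ by $O(\ep)$ times the size of $\eta$. The linear estimates then bound $\eta$ by the error.

\section{Proof of the main results}\label{sec:proof}

\subsection{The linear equation}\label{ssc:lin}

In this subsection $(\omega,\lambda)\in Q$ is fixed, and we drop the subscript $p$.

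Let $\mathbf e_0=(1,0)$, $\mathbf e_1=(0,1)$, and $\mathbf e_j=0$ for $j\ge2$. For $v=v(\theta)$, the operator $\cL$ sends the triples $(c,0,v)$, $(0,c,sv)$ and $(0,0,s^jv)$ to $s^j$ times the left hand side of
\begin{equation}\label{circle}
\omega v'+(j\lambda-\Lambda)v+c\,\mathbf e_j=g,
\end{equation}
with $j=0$, $j=1$ and $j\ge2$ respectively.

\begin{lemma}\label{lem:circle}
For $j\ge0$ and $g\in C^0(\T,\R^2)$, equation \eqref{circle} has exactly one solution $(c,v)\in\R\times C^1(\T,\R^2)$ such that $v_1(0)=0$ if $j=0$, $\int v_2=0$ if $j=1$, and $c=0$ if $j\ge2$. It satisfies $|c|+\|v\|_{C^0}\le C\|g\|_{C^0}$.
\end{lemma}

\begin{proof}
Each component has the form $\omega y'+\mu y=\gamma$. If $\mu\ne0$, there is exactly one periodic solution. If $\mu=0$ and $\int\gamma=0$, there is one up to an additive constant. Evaluating at a maximum of $|y|$, and then using the equation again, we get
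\[
|\mu|\,\|y\|_{C^0}\le\|\gamma\|_{C^0},\qquad\omega\|y'\|_{C^0}\le2\|\gamma\|_{C^0}.
\]
In the components that do not contain $c$ we have $|\mu|\ge\kappa$, and the first bound suffices.

In a component that contains $c$, either $\mu=0$ or we require $\int y=0$. Averaging forces $c$ to be the mean of that component of $g$. With this choice $\int\gamma=0$, and exactly one periodic solution meets the side condition. (If $\mu\ne0$, its mean vanishes automatically.) This solution has a zero, so $\|y\|_{C^0}\le\|y'\|_{C^0}$ and the second bound applies.
\end{proof}

The flow $\Phi_t(\theta,s)=(\theta+\omega t,se^{\lambda t})$ maps each strip into itself for $t\ge0$. For $u\in C^1$ and $g$ continuous, differentiating $e^{-t\Lambda}u\circ\Phi_t$ shows that $(\cD-\Lambda)u=g$ is equivalent to
\begin{equation}\label{duhamel}
u=e^{-\tau\Lambda}u\circ\Phi_\tau-\int_0^\tau e^{-t\Lambda}g\circ\Phi_t\,dt\qquad\text{for all }\tau\ge0 .
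\end{equation}
We have $|e^{-t\Lambda}|\,e^{2\lambda t}\le e^{-\kappa t}$ for $t\ge0$. Hence, if $u=O(s^2)$ as $s\to0$, the first term on the right tends to zero as $\tau\to\infty$. Such a $u$ is therefore determined by $g$, and on the cylinder it satisfies
\begin{equation}\label{flat}
\|u\|_{0,N}\le\kappa^{-1}\|(\cD-\Lambda)u\|_{0,N}\qquad(N\ge2).
\end{equation}

\begin{lemma}\label{lem:lin}
Let $k\ge2$, $\sigma>0$ and $f\in C^k(A_\sigma,\R^2)$. There is exactly one $\xi\in\cX^k_\sigma$ with $\cL\xi=f$, and $\|\xi\|_k\le C_\sigma\|f\|_{C^k}$. We write $\xi=\cL^{-1}f$.
\end{lemma}

\begin{proof}
Suppose that $(a,b,u)\in\cX^k_\sigma$ and $\cL(a,b,u)=0$. The terms of orders $0$ and $1$ in $s$ solve \eqref{circle} with $g=0$. So $a=b=0$ and $u=O(s^2)$, whence $u=0$. This proves uniqueness.

For existence, write $f=[f]_0+s[f]_1+f^*$. Let $(a,u^0)$ and $(b,u^1)$ be given by Lemma~\ref{lem:circle} for $j=0,1$ and $g=[f]_j$. Put
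\[
u=u^0+su^1+u^*,\qquad u^*=-\int_0^\infty e^{-t\Lambda}f^*\circ\Phi_t\,dt .
\]
For $0\le i\le k$, Taylor's formula gives $|\partial_s^if^*|\le\|f\|_{C^k}|s|^{\max(2-i,0)}$. Therefore
\[
|\partial_s^i(f^*\circ\Phi_t)|=e^{i\lambda t}\,|(\partial_s^if^*)\circ\Phi_t|\le\|f\|_{C^k}\,e^{2\lambda t}\,|s|^{\max(2-i,0)} .
\]
So the integral converges uniformly together with its first $k$ derivatives in $s$, and $u^*=O(s^2)$. In particular, $u$ meets the two conditions in the definition of $\cX^k_\sigma$, and
\[
\|u(0,\cdot)\|_{C^k([-\sigma,\sigma])}\le C_\sigma\|f\|_{C^k}.
\]

It remains to pass from the segment $\theta=0$ to the strip. The function $u^*$ satisfies \eqref{duhamel} with $g=f^*$, as one sees by splitting its integral at $\tau$. The $C^1$ function $u^0+su^1$ satisfies it with $g=[f]_0+s[f]_1-(a,bs)$. Hence $u$ satisfies \eqref{duhamel} with $g=f-(a,bs)$. For $-2\le\theta\le0$ we choose $\tau=-\theta/\omega$ and obtain
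\[
u(\theta,s)=e^{\theta\Lambda/\omega}\,u(0,se^{-\lambda\theta/\omega})-\int_0^{-\theta/\omega}e^{-t\Lambda}g(\theta+\omega t,se^{\lambda t})\,dt .
\]
The right hand side is jointly $C^k$ in $(\theta,s)$, with norm at most $C_\sigma\|f\|_{C^k}$. Since $[-2,0]$ is longer than a period, $u\in C^k(A_\sigma)$ with the same bound. Now \eqref{duhamel} gives $\cL(a,b,u)=f$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(a)}\label{ssc:exist}

Put $k=L+N$ and $A=A_{2M}$, and let
\[
\cB=\{\xi\in\cX^{k+1}_{2M}:\|\xi\|_{k+1}\le\delta\},\qquad\delta=\min\{1/2,\ \omega_0/2,\ \kappa\}.
\]
We write $p=p_0+\xi$ and $\bar p=p_0+\bar\xi$.

If $\|\xi\|_k\le\delta$, then $(\omega,\lambda)\in Q$ and $|W_2-s|\le\frac12$ on $A$. By \eqref{stretch}, $\Psi_p(A_2)\subset A$, so $F(p)$ is defined on $A_2$. By (H), it vanishes for $\frac32\le|s|\le2$. We extend it by zero to $|s|>2$.

\begin{lemma}\label{lem:comp}
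For $\xi,\bar\xi\in\cB$,
\[
\|F(p)\|_{C^{k+1}(A)}\le C,\qquad\|F(\bar p)-F(p)\|_{C^k(A)}\le C\|\bar\xi-\xi\|_k .
\]
\end{lemma}

\begin{proof}
It suffices to work on $A_2$. The derivatives of $G$ are bounded on $A_2\times Q\times\R^2$, so the first bound is the chain rule.

For the second, join $\xi$ to $\bar\xi$ by a segment, which lies in $\cB$. Denote by a dot the derivative along it, so that $(\dot a,\dot b,\dot u)=\bar\xi-\xi$. Then
\begin{align*}
\dot\Psi&=\dot a\,\partial_\omega G+\dot b\,\partial_\lambda G+D_wG\,\dot u,\\
\dot F&=D_wY\,\dot u+D_{\tilde w}Y\,\bigl(\dot u\circ\Psi+(DW\circ\Psi)\,\dot\Psi\bigr).
\end{align*}
Along the segment, $DW$ and $D\Psi$ are bounded in $C^k$. The chain and product rules give $\|\dot F\|_{C^k}\le C\|\bar\xi-\xi\|_k$, and we integrate.
\end{proof}

\emph{The contraction.} For $\xi\in\cB$ define
\[
\Gamma(\xi)=\ep\,\cL_p^{-1}F(p).
\]
By Lemmas~\ref{lem:lin} and~\ref{lem:comp}, $\|\Gamma(\xi)\|_{k+1}\le C\ep$. So $\Gamma(\cB)\subset\cB$ for small $\ep$. Next,
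\[
\cL_p\bigl(\Gamma(\bar\xi)-\Gamma(\xi)\bigr)=\ep\bigl(F(\bar p)-F(p)\bigr)-(\cL_{\bar p}-\cL_p)\Gamma(\bar\xi).
\]
The operator $\cL_{\bar p}-\cL_p$ applies $(\bar\omega-\omega)\partial_\theta+(\bar\lambda-\lambda)s\partial_s$ to the last entry of a triple. As $\|\Gamma(\bar\xi)\|_{k+1}\le C\ep$, the right hand side has $C^k$ norm at most $C\ep\|\bar\xi-\xi\|_k$. For small $\ep$, Lemma~\ref{lem:lin} gives
\begin{equation}\label{contract}
\|\Gamma(\bar\xi)-\Gamma(\xi)\|_k\le\tfrac12\|\bar\xi-\xi\|_k .
\end{equation}
Thus $\xi_n=\Gamma^n(0)$ converges in $\cX^k_{2M}$ to some $\xi$ with $\|\xi\|_k\le C\ep\le\delta$. Passing to the limit in $\cL_{p_0+\xi_n}\xi_{n+1}=\ep F(p_0+\xi_n)$, we get $\cL_p\xi=f$ on $A$, where $f=\ep F(p)$ and $\|f\|_{C^k}\le C\ep$.

\smallskip
\emph{Extension to the cylinder.} Recall that $f$ has been extended by zero. Solve $\cL_p\xi=f$ on larger and larger strips by Lemma~\ref{lem:lin}. By uniqueness, these solutions extend $\xi$ and one another. They define $W$ on $\T\times\R$, and \eqref{close} holds.

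For $|s|\ge2$ we have $\cD_pW_2=\lambda_0W_2$. Given a point $z$ in this region, let $t\ge0$ be the time at which $\Phi_t(z)$ reaches $|s|=2$. Then
\begin{equation}\label{outside}
|W_2(z)|=e^{-\lambda_0t}\,|W_2(\Phi_t(z))|\ge\tfrac32 .
\end{equation}
So $Y(W,W\circ\Psi_p)$ does vanish there, and \eqref{inv} holds on the whole cylinder.

\smallskip
\emph{The expansion.} For $j<N$ we have $W^j\in C^{k-j}\subset C^{L+1}$, and hence $W^>\in C^{L+1}$. Removing the Taylor polynomial of degree $N-1$ from $\cL_p\xi=f$ leaves
\[
(\cD_p-\Lambda)W^>=f-\sum_{j<N}[f]_js^j .
\]
The right hand side is $O(|s|^N)$ both at zero and at infinity. By \eqref{flat}, $\|W^>\|_{0,N}<\infty$. \qed

\begin{remark}\label{rmk:total}
For $\bar\xi\in\cB$, \eqref{split} gives $\bar\xi-\Gamma(\bar\xi)=\cL_{\bar p}^{-1}\cE(\bar p)$. Together with \eqref{contract}, this yields the further a posteriori estimate $\|\bar\xi-\xi\|_k\le C\|\cE(\bar p)\|_{C^k(A)}$.
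\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}(b) and (c)}\label{ssc:apost}

Let $p=p_0+\xi$, with $\xi=(a,b,u)$, be the solution just found. In the next lemma we differentiate only this solution, so no bound on the competitor is needed.

\begin{lemma}\label{lem:point}
Let $\eta=(\alpha,\beta,v)$, where $(\omega+\alpha,\lambda+\beta)\in Q$ and $v\in C^1(\T\times\R,\R^2)$. Put $q=p+\eta$. Then, at every point of $A_2$,
\begin{equation}\label{point}
|\cE(q)-\cL_q\eta|\le C\ep\bigl(|\alpha|+|\beta s|+|v|+|v\circ\Psi_q|\bigr).
\end{equation}
If $\alpha=\beta=0$, this holds on the whole cylinder.
\end{lemma}

\begin{proof}
By \eqref{split} and $\cE(p)=0$,
\[
\cE(q)-\cL_q\eta=\alpha\,\partial_\theta u+\beta s\,\partial_su-\ep\bigl(F(q)-F(p)\bigr).
\]
On $A_2$ we have $|Du|\le C\ep$, which bounds the first two terms. Since $Y$ is Lipschitz,
\[
|F(q)-F(p)|\le C\bigl(|v|+|v\circ\Psi_q|+|W\circ\Psi_q-W\circ\Psi_p|\bigr).
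\]
Both $\Psi_q$ and $\Psi_p$ send $A_2$ into $A$, where $|DW|\le C$. The formula for $G$ gives $|\Psi_q-\Psi_p|\le C(|\alpha|+|\beta s|+|v|)$ on $A_2$. This proves \eqref{point} on $A_2$.

For $z\notin A_2$, the function $Y(W(z),\cdot)$ vanishes identically, by \eqref{outside} and (H). So $F(p)(z)=0$ and $|F(q)(z)|\le C|v(z)|$, which gives the last assertion.
\end{proof}

\emph{The orders $j<N$.} Take $\eta=\eta^j$. Let $c=\hat\omega-\omega$ if $j=0$, $c=\hat\lambda-\lambda$ if $j=1$, and $c=0$ otherwise. Put $d=|c|+\|v^j\|_{C^0}$.

We have $\cL_q\eta=s^jg(\theta)$, where $g$ is the left hand side of \eqref{circle} for $(c,v^j)$, with the frequency and exponent of $q$. Since $W$ and $\hW$ are both normalized, Lemma~\ref{lem:circle} gives $d\le C\|g\|_{C^0}$. On the other hand, \eqref{point} and \eqref{stretch} give
\[
|\cE(q)-s^jg|\le C\ep\,d\,|s|^j\qquad\text{on }A_2 .
\]
In particular the $C^j$ function $\cE(q)$ is $O(|s|^j)$, so $s^{-j}\cE(q)\to E^j$ as $s\to0$. Dividing by $|s|^j$ and passing to the limit, we find $\|E^j-g\|_{C^0}\le C\ep d$. Therefore
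\[
d\le C\|E^j\|_{C^0}+C\ep\,d .
\]

\emph{The remainder.} Take $\eta=\eta^>$ and $d=\|v^>\|_{0,N}$, which is finite. Now $\cL_q\eta=(\cD_p-\Lambda)v^>$. By \eqref{flat}, \eqref{point} and \eqref{stretch},
\[
d\le\kappa^{-1}\|\cL_q\eta\|_{0,N}\le C\|E^>\|_{0,N}+C\ep\,d .
\]

The constants in these $N+1$ inequalities do not depend on the approximate solution. We choose $\ep_0$ with $C\ep_0\le\frac12$ and absorb the last term in each of them. This proves (b).

Under the hypothesis of (c), \eqref{close} gives $\|\hW-W\|_{C^m(A_\sigma)}\le B+C_\sigma$. By (b), $|\hW-W|$ is at most $C\Delta(\sigma)$ on $A_\sigma$, and at most $C\Delta(|s|)$ on $\T\times\{s\}$. Inequality \eqref{interp} on these two sets proves (c). \qed

\subsection{The equation with a second cut-off}\label{ssc:cut}

The proof of Theorem~\ref{thm:main} is complete. We finish by checking that it also covers the variant mentioned in Section~\ref{ssc:compare}.

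Let $p$ be given by the theorem with $L+N$ in place of $L$, and put $T=\sum_{j<N}[F(p)]_js^j$. Then $T$ is bounded in $C^{k+1}$ on each strip, uniformly in $\ep$, where still $k=L+N$. The modified equation of \cite[\S6.2.3]{YGL} for the remainder is
\[
(\cD_p-\Lambda)W^>=\ep\,\phi(s)\,(F-T).
\]
Given the lower orders, this is \eqref{inv} with $F$ replaced by
\[
F_\phi(q)=\phi(s)F(q)+(1-\phi(s))\,T .
\]

Regard $T$ as a fixed function. Differences of $F_\phi$ are $\phi$ times differences of $F$, and they vanish outside $A_1$. So Lemmas~\ref{lem:comp} and~\ref{lem:point} hold for $F_\phi$ with the same proofs on $A_2$. Moreover, $F_\phi$ is determined on the whole cylinder by the values of the unknown on $A$, and it is $O(|s|^N)$ at infinity. Hence Sections~\ref{ssc:exist} and~\ref{ssc:apost} apply, with no need for \eqref{outside}, and give (a), (b) and (c) for $F_\phi$.

The new solution has the same $\omega,\lambda,W^0,\dots,W^{N-1}$ as $p$. Indeed, it solves \eqref{inv} near $s=0$. Viewed as an approximation of $p$, it therefore has $E^0=0$, and by (b) the terms of order zero agree. Then $E^1=0$, and so on. Thus the theorem also holds with $E^>$ measured in the modified equation.

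This variant does not even require $Y$ to vanish for $|w_2|\ge1$. Without that assumption, define $p$ and $T$ using $\phi(w_2)Y$, which equals $Y$ near the cycle, and keep $Y$ itself in the term $\phi(s)F(q)$.

\end{document}
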